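\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coreg}{coreg}
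\DeclareMathOperator{\divi}{div}

\title{Log canonical centers in the moduli of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singularities on the boundary of the Hacking--DeVleming compactification of the moduli space of degree $d$ hypersurfaces in $\PP^n$. DeVleming's main classification theorem states that, for $n=3$ and $d$ odd, every pair in this space has divisorial log terminal normalization. We show that this fails for every $d\ge 5$, even for smoothable pairs, and replace it by a division into four types, all of which occur among limits of quintic surfaces. In arbitrary dimension, we determine exactly the degrees in which there are limits that are not divisorial log terminal, limits of coregularity zero, and limits of coregularity at most one.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how singular the ambient space can become when a hypersurface of degree $d\ge n+2$ in $\PP^n$ degenerates. The limits we use are the H-stable pairs $(X,D)$, introduced by Hacking for plane curves \cite{Hac04} and by DeVleming in general \cite{DeV22}. Here $dK_X+(n+1)D\sim0$, the divisor $D$ is ample, and $(X,(\frac{n+1}{d}+\epsilon)D)$ is semi log canonical (slc).

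For plane curves of degree prime to $3$, Hacking proved that $X$ is semi log terminal \cite[Theorem 7.1]{Hac04}. The main classification result of \cite{DeV22}, Theorem 1.6 there, is the analogous assertion for surfaces: if $d$ is odd, then the normalization of $(X,\frac4dD)$ is divisorial log terminal (dlt). We will see that this assertion is false in every odd degree, and our first theorem replaces it. A \emph{stratum} of $X$ is an irreducible component or an slc center. We write $(X^\nu,\Delta+\frac4dD^\nu)$ for the normalization, with conductor $\Delta$.

\begin{theorem}\label{thm:structure}
Let $(X,D)$ be a $(\PP^3,d,4)$ H-stable pair with $d$ odd. Then $X$ has a unique minimal stratum $Z$, and exactly one of the following holds.
\begin{enumerate}[(a)]
\item $Z=X$, and $(X,\frac4dD)$ is klt.
\item $Z$ is a surface, namely the double locus of $X$. There are at most two components of $X$, and $(X^\nu,\Delta+\frac4dD^\nu)$ is plt.
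\item $Z\cong\PP^1$, and $(X^\nu,\Delta+\frac4dD^\nu)$ is plt over $X\setminus Z$. The index of $K_X$ at the generic point of $Z$ divides $\gcd(d,3)$. If $d=5$, then $X$ is normal.
\item $Z$ is a point, $X$ is normal, and $(X,\frac4dD)$ is klt away from $Z$. The index of $K_X$ at $Z$ divides $d$ and belongs to
\[\{5,7,9,11,13,15,17,19,21,25,27,33\}.\]
\end{enumerate}
\end{theorem}

The proof uses neither smoothability nor the value of $K_X^3$. Nevertheless, none of the four cases can be removed, even on the main component of the moduli space of quintics.

\begin{theorem}\label{thm:sharp}
Let $d\ge5$ be odd. Cases (a), (b) and (c) occur for smoothable H-stable pairs of degree $d$. Case (c) occurs with $X$ normal, and if $d\geq7$ also with $X$ non-normal. If $5\mid d$, then case (d) occurs for a smoothable pair as well.
\end{theorem}

For odd $d\ge7$ a normal example in case (c) is easy to check. It is the cone
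\[(x_0^3+x_1^3+x_2^3=0)\subset\PP(1,1,1,1,3),\]
which has simple elliptic singularities along a curve. This cone does not appear for quintics, and the two quintic examples are of a different nature. The first is
\[(z^2=xy^4+Fs^4)\subset\PP(1,10,36,77,150)_{s,x,y,z,F},\]
on which the limit of the hyperplane class is $\calO(30)$. The second is a hypersurface in a toric fourfold and has an isolated non-klt point of index $5$. We smooth both to $\PP^3$ through a sequence of changes of embedding.

These examples also disprove the parity theorem for strictly log canonical Fano threefolds in \cite[Section 4.1]{DeV22}, the rationality statement in \cite[Section 4.2]{DeV22}, and, for normal $X$, the plt statement for quintics in \cite[Section 5]{DeV22}. For non-normal $X$, Theorem \ref{thm:structure} proves the last statement. The construction of the moduli stack is not affected: the dlt assertion entered it only through boundedness, which Birkar has established in all degrees \cite{Bir23}.

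In fact, Hacking's theorem has no direct analogue in any higher dimension.

\begin{theorem}\label{thm:dlt}
Let $n\ge2$ and $d\ge n+2$. The normalization of $(X,\frac{n+1}dD)$ is dlt for every smoothable $(\PP^n,d,n+1)$ H-stable pair if and only if $n=2$ and $3\nmid d$. In all other cases there is such a pair with $X$ normal and not klt.
\end{theorem}

What the arithmetic of the degree does control, in every dimension and for every Fano variety, is the \emph{coregularity} $\coreg(X)$. This is the least dimension of a stratum of a dlt modification of $(X^\nu,\Delta)$. Put $\N=\{0,1,2,\dots\}$, and for coprime integers $p>q\ge2$ consider the condition
\begin{equation}\tag{$*$}\label{star}
p\in(a\N+q\N)\cap\bigl((q-a)\N+q\N\bigr)\quad\text{for some integer } 0<a<q.
\end{equation}

\begin{theorem}\label{thm:coreg}
Let $(X,D)$ be an H-stable pair of dimension $n\ge2$ with $K_X+\frac qpD\sim_\Q0$, where $p>q\ge1$ are coprime.
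\begin{enumerate}[(i)]
\item If $\coreg(X)=0$, then $q=1$.
\item If $\coreg(X)=1$ and $q\ge2$, then \eqref{star} holds.
\end{enumerate}
Conversely, suppose that $\frac qp=\frac{n+1}d$. There is a smoothable $(\PP^n,d,n+1)$ H-stable pair of coregularity $0$ if $q=1$, and one of coregularity $1$ if $q\ge2$ and \eqref{star} holds.
\end{theorem}

Thus maximal degenerations of hypersurfaces exist exactly when $n+1$ divides $d$. Condition \eqref{star} always holds for $q=2,3$, and for $q=4$ it fails only when $p=5$. Together with Theorem \ref{thm:sharp}, this gives the following.

\begin{corollary}
Let $d\ge5$. The least coregularity of a $(\PP^3,d,4)$ H-stable pair is $0$ if $4\mid d$, is $2$ if $d=5$, and is $1$ otherwise. It is always attained by a smoothable pair.
\end{corollary}

Theorems \ref{thm:structure} and \ref{thm:sharp} decide which of the four cases occur in each odd degree, with one exception. We do not know whether case (d) occurs when $d$ is prime to $5$ and divisible by one of $7,9,11,13,17,19$.

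\subsection{A map of this paper}
Section \ref{sec:pairs} contains the definitions and the results on strata that we quote. In Section \ref{sec:classification} we prove the restrictions, that is, Theorem \ref{thm:structure} and the first half of Theorem \ref{thm:coreg}. Section \ref{sec:limits} explains how to obtain smoothable pairs from graded rings and applies this to complete intersections. In Section \ref{sec:quintics} we construct the two quintic examples and finish the proofs of Theorems \ref{thm:sharp} and \ref{thm:dlt}.

\section{H-stable pairs}\label{sec:pairs}

We work over $\C$ and use the terminology of \cite{KM98} for singularities of pairs.

\subsection{Previous work}
The idea of restricting the singularities of $X$ through the divisibility of $K_X$ comes from \cite{Hac04} and \cite{DeV22}. Later work on degenerations of $\PP^3$ has concentrated on the klt case. H\"oring and Peternell classified the canonical degenerations \cite{HP24}, and Chen, Lee and Soo proved that the moduli space is smooth at the corresponding pairs \cite{CLS26}. Weighted projective degenerations are studied in \cite{DLT26,CL26}. For plane curves, the non-klt log Calabi--Yau limits are analyzed in \cite{ABB23}.

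Coregularity is surveyed in \cite{Mor22}. The index bound in Lemma \ref{lem:index} is not new: for threefolds it is due to Fujino \cite{Fuj01}, extending work of Ishii, and related bounds in coregularity zero and one are proved in \cite{FMM22,FFMP22}. We include the short argument in the form we need. The last step of our smoothings, Proposition \ref{prop:griffin}, is a version of Griffin's deformation of the canonical ring of a Horikawa quintic \cite{Gri85}; see also \cite{Reid}. The link between Griffin's equations and threefolds of degree $26$ in $\PP(1,2,5,13,25)$ appears in \cite[Section 5]{DeV22}.

\subsection{Definitions}

\begin{definition}[{\cite[Section 2.2]{DeV22}}]
Fix integers $p>q>0$. An \emph{H-stable pair} consists of a connected projective variety $X$, possibly reducible, and an effective ample $\Q$-Cartier $\Z$-divisor $D$, such that $pK_X+qD\sim0$ and $(X,(\frac qp+\epsilon)D)$ is slc for some $\epsilon>0$.

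It is a \emph{$(\PP^n,d,n+1)$ H-stable pair} if $(p,q)=(d,n+1)$ and $X$ is Cohen--Macaulay of dimension $n$ with $K_X^n=K_{\PP^n}^n$. It is \emph{smoothable} if it has a deformation $(\calX,\calD)$ over the germ of a smooth curve such that the general fiber of $\calX$ is $\PP^n$ and both $K_\calX$ and $\calD$ are $\Q$-Cartier.
\end{definition}

As explained in \cite[Section 2.2]{DeV22}, smoothability implies both the Cohen--Macaulay condition and the condition on $K_X^n$.

We keep the following notation through Section \ref{sec:classification}. The pair $(X,D)$ is H-stable of dimension $n\ge2$, and $c=\frac qp$ is now written in lowest terms. We denote by $V$ a component of $X^\nu$, by $\Delta$ its conductor, and by $D_V$ the pullback of $D$, which is a $\Z$-divisor. Then $-(K_V+\Delta)\sim_\Q cD_V$ is ample. Since $(V,\Delta+(c+\epsilon)D_V)$ is lc, the pairs $(V,\Delta)$ and $(V,\Delta+cD_V)$ have the same lc places, and $D_V$ contains none of their lc centers.

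Let $\pi\colon(Y,\Delta_Y)\to(V,\Delta)$ be a dlt modification. Its strata are $Y$ and the lc centers of $(Y,\Delta_Y)$, and they are normal. Every $\pi$-exceptional divisor is an lc place, so $D_Y=\pi^*D_V$ is the strict transform of $D_V$ and is again a $\Z$-divisor. The number $\coreg(X)$ is the least dimension of a stratum of $Y$, as $V$ varies. It does not depend on the modifications \cite[Theorem 1]{Kol11}.

\subsection{Strata}
We will use three known results.
\begin{enumerate}
\item[(S1)] An intersection of strata of $X$ is a union of strata, and a minimal stratum is normal. Because $-K_X$ is ample, $H^i(X,\calO_X)=H^i(X,\mathcal I_W)=0$ for $i>0$ and every reduced union of strata $W$. See \cite[Theorems 1.2, 1.7 and 1.11]{Fuj14} and \cite[Section 4]{Amb03}.
\item[(S2)] If $W$ is an lc center of $(V,\Delta)$, then every stratum of $Y$ whose image contains $W$ contains a stratum whose image equals $W$ \cite[Theorem 10]{Kol11}.
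\item[(S3)] Let $\omega$ be a generator of the log canonical sheaf of an lc pair of index one. Let $S_1,S_2$ be minimal strata of a dlt modification that have the same image. Then some birational map $S_2\dashrightarrow S_1$ identifies the Poincar\'e residues of $\omega^{\otimes2}$ \cite[Proposition 14]{Kol11}.
\end{enumerate}

\section{Classification}\label{sec:classification}

\subsection{Zero-dimensional centers}
We bound the index at a zero-dimensional lc center from both sides. The lower bound is global and uses the divisibility of the canonical class.

\begin{lemma}\label{lem:lower}
Let $x\in V$ be a zero-dimensional lc center of $(V,\Delta)$, and let $r$ be the index of $K_V+\Delta$ at $x$. Then $\gcd(r,p)\ge q$.
\end{lemma}

\begin{proof}
Put $g=\gcd(r,p)=\gcd(rq,p)$ and choose integers $a,b$ with $arq-bp=g$. The $\Z$-divisor
\[G=ar(K_V+\Delta)+bD_V\sim_\Q\tfrac gq(K_V+\Delta)\]
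is Cartier near $x$, because $x\notin D_V$. Suppose that $g<q$. Then both $-G$ and $G-(K_V+\Delta)$ are ample.

Take a projective log resolution $f\colon V'\to V$ of $V$, $\Delta$ and $G$, and write $K_{V'}+\Delta'=f^*(K_V+\Delta)$. Among the components of $\Delta'$ with coefficient one, let $E\ne0$ be the sum of those with image $x$, and let $E'$ be the sum of the remaining ones whose image contains $x$. Set
\[L=\lceil f^*G-\Delta'\rceil+E+E'.\]
Then
\[L-E=K_{V'}+\bigl(E'+\{\Delta'-f^*G\}\bigr)+f^*(G-K_V-\Delta).\]
The coefficients of $f^*G$ along $E'$ are integers, so $E'+\{\Delta'-f^*G\}$ is a boundary with simple normal crossing support. The last term is the pullback of an ample divisor. Hence $H^1(V,f_*\calO(L-E))=0$ by the Ambro--Fujino vanishing theorem \cite[Theorem 6.3]{Fuj11}.

Over a neighborhood of $x$, the divisor $L-f^*G$ is effective and exceptional and has no component in common with $E$. So $f_*\calO(L)=\calO(G)$ and $f_*\calO(L-E)=\mathfrak m_x\calO(G)$ there. Away from $x$ the two sheaves agree. The vanishing therefore gives $H^0(V',L)\ne0$. But $f_*L=G-\Delta+f_*E'\le G$, so $G$ is linearly equivalent to an effective divisor. This contradicts the ampleness of $-G$.
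\end{proof}

The upper bound is local. We write $\varphi$ for Euler's function.

\begin{lemma}[cf.\ \cite{Fuj01}]\label{lem:index}
Suppose that a stratum $S\subset Y$ of dimension $k$ maps to a point $x\in V$, and let $r$ be the index of $K_V+\Delta$ at $x$. If $k=0$, then $r\le2$. If $k=1$, then $r\in\{1,2,3,4,6\}$. If $k=2$, then $\varphi(r)\le20$.
\end{lemma}

\begin{proof}
Shrink $V$ around $x$ and let $(\tilde V,\tilde\Delta)$ be the index one cover. It has a single point $\tilde x$ over $x$. A generator $\sigma$ of the Galois group multiplies a generator $\omega$ of $\calO(K_{\tilde V}+\tilde\Delta)$ by a primitive $r$th root of unity $\zeta$. Let $\tilde Y\to\tilde V$ be a $\sigma$-equivariant dlt modification, obtained by running the minimal model program equivariantly.

Consider a monomial valuation at the generic point of $S$ with rationally independent weights along the components of $\Delta_Y$. It has log discrepancy zero and residue field $\C(S)$. An extension to $\C(\tilde V)$ also has log discrepancy zero, and its residue field has transcendence degree $k$. Its center on $\tilde Y$ is therefore a stratum over $\tilde x$ of dimension at most $k$. Let $\tilde S$ be a minimal stratum inside this center.

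The log canonical divisor of $\tilde Y$ is Cartier, so the different on $\tilde S$ is integral. By minimality the pair on $\tilde S$ is klt, so the different is zero. Thus $\tilde S$ has canonical singularities, and $\Res\omega$ trivializes its canonical sheaf. Composing $\sigma$ with the map $\sigma(\tilde S)\dashrightarrow\tilde S$ from (S3), we obtain a birational self-map of $\tilde S$ that multiplies $\Res\omega$ by $\pm\zeta$.

If $\tilde S$ is a point, then $\zeta=\pm1$. If it is a curve, it is elliptic and $\varphi(r)\le2$. If it is a surface, the self-map is an automorphism of the minimal resolution, which is a K3 or abelian surface. Then $\pm\zeta$ is an eigenvalue on the transcendental lattice, whose rank is at most $21$, and so $\varphi(r)\le20$.
\end{proof}

\subsection{Coregularity zero and one}

\begin{proof}[Proof of Theorem \ref{thm:coreg} (i) and (ii)]
Choose $V$ and a stratum $S\subset Y$ of dimension $\coreg(X)$. If $S$ is a point, Lemmas \ref{lem:lower} and \ref{lem:index} give $q\le\gcd(2,p)$. Since $p$ and $q$ are coprime, $q=1$. This proves (i).

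Now let $S$ be a curve. For $q=2,3$, condition \eqref{star} holds with $a=1$, so assume that $q\ge4$. If $\pi(S)$ is a point, the same lemmas give a divisor $g\in\{1,2,3,4,6\}$ of $p$ with $g\ge q$. As $g$ is prime to $q$, we have $q=5$ and $g=6$. Then \eqref{star} holds with $a=2$.

Suppose that $\pi(S)$ is a curve, so that $D_Y\cdot S>0$. We claim that adjunction takes the form
\begin{equation}\label{eq:adj}
(K_Y+\Delta_Y+\lambda D_Y)|_S=K_S+\sum_i\Bigl(1-\frac1{m_i}+\lambda\frac{k_i}{m_i}\Bigr)P_i
\end{equation}
with integers $m_i\ge1$ and $k_i\ge0$. To see this, restrict along a chain of strata from $Y$ to $S$, each a divisor in the previous one. Suppose that on one of them every boundary component that is not a stratum has coefficient of the form $b_j=1-\frac1{m_j}+\lambda\frac{k_j}{m_j}$. On the next, a prime divisor that is not a stratum has coefficient $1-\frac1m+\frac1m\sum l_jb_j$ with $l_j\in\N$ \cite[16.6 and 16.7]{K92}. This is less than $1$ for $\lambda=0$, which forces $\sum_{m_j>1}l_j\le1$. The new coefficient therefore has the same form, and the claim follows.

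The pair in \eqref{eq:adj} is lc for $\lambda=c+\epsilon$, so $qk_i<p$ for all $i$. For $\lambda=c$ its log canonical divisor has degree zero. Hence $S\cong\PP^1$ and
\begin{equation}\label{eq:deg}
2-\sum\Bigl(1-\frac1{m_i}\Bigr)=\frac qp\sum\frac{k_i}{m_i}>0.
\end{equation}
At most three of the $m_i$ exceed $1$. If three do, they are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Multiplying \eqref{eq:deg} by their least common multiple makes the left side $1$ or $2$, so $q\mid2$, a contradiction.

We may thus assume that $m_i=1$ for $i>2$, adding points with $(m_i,k_i)=(1,0)$ if necessary. Write $m_1=h\alpha$ and $m_2=h\beta$ with $\alpha,\beta$ coprime, and put $k=\sum_{i>2}k_i$. Then \eqref{eq:deg} becomes
\[\beta(p-qk_1)+\alpha(p-qk_2)=qkh\alpha\beta.\]
It follows that $\alpha\mid p-qk_1$, that $\beta\mid p-qk_2$, and that $q\mid\alpha+\beta$. In particular $\alpha$ is prime to $q$. Let $0<a<q$ be its residue modulo $q$. Then $\alpha\in a+q\N$ and $\beta\in(q-a)+q\N$. Since $p-qk_1$ and $p-qk_2$ are positive multiples of $\alpha$ and $\beta$ respectively, \eqref{star} holds.
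\end{proof}

\subsection{Threefolds in odd degree}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Here $(p,q)=(d,4)$. By (S1), every union of strata $W$ is connected and has $H^1(W,\calO_W)=0$. Two distinct minimal strata would be disjoint. So there is a unique minimal stratum $Z$, it is normal, and it lies in every stratum. Also $Z\not\subset D$, and $dK_X\sim0$ on $X\setminus D$. Hence the index of $K_X$ at the generic point of $Z$ divides $d$.

If $\dim Z=3$, there are no slc centers and we are in case (a). If $\dim Z=2$, then $Z$ is the only slc center. It is therefore the double locus, and the normalization is plt. Every component of $X$ contains $Z$, and $X$ is generically nodal along $Z$, so there are at most two components. This is case (b).

If $\dim Z=1$, then $Z$ is a smooth curve of genus zero. All other strata have dimension at least two, so the normalization is plt over $X\setminus Z$. A general hyperplane section through a general point of $Z$ is an slc surface having that point as an slc center. Such a singularity has index $1,2,3,4$ or $6$ \cite[Section 4]{KSB88}. As $d$ is odd, the index divides $\gcd(d,3)$.

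Suppose moreover that $X$ is not normal, so that $Z$ lies in the double locus. Choose an lc center $W\subset V$ over $Z$. It lies in a component of $\Delta$. By (S2), the strict transform of that component contains a stratum with image $W$, and this stratum is a curve. Thus $\coreg(X)\le1$. Since \eqref{star} fails for $(p,q)=(5,4)$, Theorem \ref{thm:coreg} (i) and (ii) show that $d\ne5$. This completes case (c).

Finally, let $Z$ be a point, and let $x\in V$ be an lc center over it. The index $r$ of $K_V+\Delta$ at $x$ divides $d$, so Lemma \ref{lem:lower} gives $r\ge4$. Thus $r$ is odd and at least $5$. By Lemma \ref{lem:index}, every stratum of $Y$ over $x$ is a surface, and $\varphi(r)\le20$. This gives the list of indices. By (S2), no other lc center of $(V,\Delta)$ passes through $x$. In particular $x\notin\Delta$, so $Z$ is not in the double locus of $X$. Since every stratum contains $Z$, the double locus is empty and $Z$ is the only lc center. This is case (d).
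\end{proof}

\section{Log canonical degenerations of $\PP^n$}\label{sec:limits}

\subsection{Limits of the polynomial ring}

\begin{definition}
A \emph{family} over a smooth affine curve $T$ is a flat, finitely generated, $\N$-graded $\calO(T)$-algebra $\calR$ with $\calR_0=\calO(T)$. A graded ring $R$ is a \emph{limit} if it is a fiber of a family whose other fibers are polynomial rings in $n+1$ variables of degree one. We call $R$ \emph{well formed} if $\Gm$ acts freely on $\Spec R$ outside a closed subset of codimension at least two.
\end{definition}

Taking a Veronese subring, or more generally the invariants of a diagonalizable group, preserves flatness and finite generation and commutes with passing to fibers. The next lemma allows us to smooth in several steps.

\begin{lemma}\label{lem:closed}
If all fibers of a family over $\Aff^1$ other than the fiber over $0$ are limits, then that fiber is a limit too.
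\end{lemma}

\begin{proof}
Homogeneous generators of the family define a morphism from $\Aff^1$ to the graded Hilbert scheme $\mathrm{Hilb}$ of a weighted polynomial ring \cite{HS04}, for the Hilbert function $m\mapsto\binom{m+n}n$. Let $U\subset\mathrm{Hilb}$ be the open set of quotients that are generated in degree one. These are the polynomial rings. A point of $\overline U$ is a limit, as one sees by choosing a curve through it that meets $U$. Conversely, suppose that a point of $\mathrm{Hilb}$ is a limit. Its generators lift to the corresponding family and, by Nakayama's lemma, generate the family after the base is shrunk. So the point lies in $\overline U$. The limits thus form the closed set $\overline U$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $R$ be a well formed limit that is either a domain or Gorenstein, and let $X=\Proj R$. Fix $d$ and a rational number $\lambda$ with $\frac{n+1}d<\lambda<1$. Suppose that every point of $X$ has a neighborhood on which $(X,\lambda\divi f)$ is slc for some $f\in R_d$. Then $(X,\divi f)$ is a smoothable $(\PP^n,d,n+1)$ H-stable pair for general $f\in R_d$.
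\end{lemma}

\begin{proof}
Let $D=\divi f$ be general. Take a log resolution of $(X^\nu,\Delta)$ and of the base ideal of $R_d$. The pullback of $D$ is the sum of the fixed part, which is contained in the pullback of every member, and a smooth divisor transverse to everything else. Since $\lambda<1$, the hypothesis implies that $(X,\lambda D)$ is slc.

Let $\calR$ be a family exhibiting $R$ as a limit, and put $\calX=\Proj\calR$. It is normal, because $X$ is reduced and the other fibers are smooth. As $R$ is well formed, $\calO_\calX(1)$ is invertible outside a subset of codimension at least two in $X$. It corresponds to a relatively ample $\Q$-Cartier Weil divisor $\calH$, and a lift of $f$ defines a divisor $\calD\sim d\calH$ restricting to $D$.

We claim that $K_\calX\sim-(n+1)\calH$ after shrinking the base. The difference is linearly equivalent to a divisor supported on $X$, which proves the claim if $X$ is irreducible. If $R$ is Gorenstein, the relative dualizing module of $\calR$ is a shift of $\calR$, and the general fiber shows that it is $\calR(-n-1)$. In both cases $K_\calX$ is $\Q$-Cartier and $dK_\calX+(n+1)\calD\sim0$. Restricting to $X$ finishes the proof.
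\end{proof}

We will check singularities before taking quotients. Suppose that a torus acts on a variety $\Omega$ with finite stabilizers, freely in codimension one, and with a good geometric quotient. Locally, the quotient is that of a slice by a finite group acting freely in codimension one. So a pair on the quotient is klt, lc or slc exactly when its pullback to $\Omega$ is \cite[Proposition 5.20]{KM98}.

\subsection{Complete intersections}
Let $f_1,\dots,f_k$ be a regular sequence of forms in $x_0,\dots,x_n$, and let $s_j$ be a new variable of degree $\deg f_j$. The standard family $f_j=\tau s_j$ shows that the Gorenstein ring
\[\C[x_0,\dots,x_n,s_1,\dots,s_k]/(f_1,\dots,f_k)\]
is a limit. The base locus of $\calO(d)$ and the points with nontrivial stabilizer lie in the locus $x_0=\dots=x_n=0$. In particular, the ring is well formed if $k<n$.

\begin{proposition}\label{prop:cone}
Let $d\ge n+2$. Assume either that $n=2$ and $3\mid d$, or that $n\ge3$ and $(n,d)\ne(3,5)$. Then there is a smoothable $(\PP^n,d,n+1)$ H-stable pair with $X$ normal and not klt. If $n=3$ and $d$ is odd, we can take $X$ irrational, with a curve as its minimal stratum.
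\end{proposition}

\begin{proof}
Take $X=(x_0^3+x_1^3+x_2^3=0)\subset\PP(1^{n+1},3)$, with last coordinate $s$. Its affine cone is the product of $\Aff^{n-1}$ with the cone over a smooth plane cubic $E$. So $X$ is normal and lc, and its only lc center is $x_0=x_1=x_2=0$. It is birational to $E\times\PP^{n-1}$.

The only possible base point of $\calO(d)$ is the vertex, where $s\ne0$. If $d=3k$ or $d=3k+1$, use the section $s^k$ or $s^kx_3$ there. If $d=3k+2$ and $n\ge4$, use $s^kx_3x_4$. These give lc pairs for every $\lambda\le1$. If $d=3k+2$ and $n=3$, the section $s^kx_3^2$ gives an lc pair for $\lambda\le\frac12$, which is enough for $d>8$. Now apply Lemma \ref{lem:pairs}.

In the remaining case $(n,d)=(3,8)$, take the cone in $\PP(1^4,4)$ over a smooth quartic surface, as in \cite[Section 4]{DeV22}. It is lc and not klt, and $\calO(8)$ has no base points.
\end{proof}

\begin{example}\label{ex:double}
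Let $X=(x_0x_1=0)\subset\PP(1^4,2)$ and $d=2k+1\ge5$. Using the section $s^kx_2$ at the vertex, Lemma \ref{lem:pairs} gives a smoothable pair in case (b) of Theorem \ref{thm:structure}.
\end{example}

\begin{proof}[Proof of the converse in Theorem \ref{thm:coreg}]
If $q=1$, take $X=(x_0\cdots x_n=0)\subset\PP(1^{n+1},n+1)$. It is slc and $\calO(d)$ has no base points, so Lemma \ref{lem:pairs} applies. Each component is toric, and its conductor consists of the $n$ invariant divisors through the vertex. Hence $\coreg(X)=0$.

Now assume that $q\geq 2$ and that \eqref{star} holds. Write $n+1=gq$ and $d=gp$, and put $e_1=ga$ and $e_2=g(q-a)$. Let
\[X=(x_0\cdots x_{e_1-1}=x_{e_1}\cdots x_n=0)\subset\PP(1^{n+1},e_1,e_2).\]
The affine cone is the product of two normal crossing divisors and $\Aff^2_{s_1,s_2}$, so it is slc. The ring is well formed also for $n=2$, since then $\{e_1,e_2\}=\{1,2\}$.

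Since $q\nmid p$, condition \eqref{star} provides monomials $s_1^is_2^j$ and $s_1^{i'}s_2^{j'}$ of degree $d$ with $i>j$ and $i'<j'$. As $e_1+e_2=n+1$, both $i'$ and $j$ are smaller than $\frac d{n+1}$, and both $i$ and $j'$ are larger. The sum of the two monomials is
\[f=s_1^{i'}s_2^j\bigl(s_1^{i-i'}+s_2^{j'-j}\bigr).\]
On $\Aff^2\setminus\{0\}$ it defines disjoint smooth curves with multiplicities $i'$, $j$ and $1$, all smaller than $\frac d{n+1}$. So $(X,\lambda\divi f)$ is slc near the curve $x_0=\dots=x_n=0$ for some $\lambda>\frac{n+1}d$, and Lemma \ref{lem:pairs} applies. Each component of $X$ is toric, and its conductor consists of the $n-1$ invariant divisors containing this curve. Hence $\coreg(X)=1$.
\end{proof}

\begin{example}
The index $3$ allowed in Theorem \ref{thm:structure}(c) occurs whenever $3\mid d$. Let
\[X=(z^3=ux^3+vy^3)\subset\PP(1,1,4,9,9)_{x,y,z,u,v}.\]
Its affine cone is a crepant triple cover of $(\Aff^4,\frac23\divi(ux^3+vy^3))$. The blow-up of $x=y=0$ is a log resolution of this pair, with exceptional divisor of discrepancy $-1$. So $X$ is normal and lc, with the single lc center $Z=\PP(9,9)$. It is Cohen--Macaulay, $-K_X=\calO(12)$, and $(-K_X)^3=12^4/(4\cdot9^2)=64$. The stabilizer along $Z$ has order $9$, so $K_X$ has index $3$ there. If $3\mid d$, then $\calO(3d)$ has no base points, and a general member gives a $(\PP^3,d,4)$ H-stable pair. We make no claim about its smoothability.
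\end{example}

\section{Quintic surfaces}\label{sec:quintics}

In this section $n=3$. We will deform each of the two examples until it satisfies Griffin's equations.

\subsection{Griffin's equations}
Take variables $x_0,x_1,x_2,x_3,y_1,z_1,z_2,F$ of degrees $1,1,1,1,2,3,3,5$. Let $y_2$ and $h$ be quadratic forms in $x_0,\dots,x_3$ with $y_2\notin(x_2,x_3)$, and put $\mu=y_1+h$. Consider the relations
\begin{equation}\label{eq:griffin}
\operatorname{rank}\begin{pmatrix}x_1&x_2&y_1&z_1\\x_2&x_3&y_2&z_2\end{pmatrix}\le1,\qquad
z_iz_j=x_{i+j-1}F+\mu y_iy_j\quad(1\le i\le j\le2).
\end{equation}

\begin{proposition}[cf.\ \cite{Gri85,Reid}]\label{prop:griffin}
A graded $\C$-algebra of Krull dimension four that is generated by elements $x_0,\dots,x_3,y_1,z_1,z_2,F$ of the above degrees satisfying \eqref{eq:griffin} is a limit.
\end{proposition}

\begin{proof}
Let $G$ be the ring defined by \eqref{eq:griffin}. It suffices to show that $G$ is a limit and a domain, since it then has no proper quotient of dimension four.

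Keep the three equations for $z_iz_j$, and replace the six minors by
\begin{align*}
x_2^2-x_1x_3&=\tau^2\mu, & x_1y_2-x_2y_1&=\tau z_1, & x_2y_2-x_3y_1&=\tau z_2,\\
y_2z_1-y_1z_2&=\tau F, & x_1z_2-x_2z_1&=\tau\mu y_1, & x_2z_2-x_3z_1&=\tau\mu y_2.
\end{align*}
For $\tau\ne0$, the first four equations eliminate $y_1,z_1,z_2,F$ in turn, and give
\[\tau^2F=x_1y_2^2-2x_2y_1y_2+x_3y_1^2.\]
They imply the other five, because substitution yields
\[\tau(x_iz_2-x_{i+1}z_1)=(x_2^2-x_1x_3)y_i,\qquad \tau^2(z_iz_j-x_{i+j-1}F)=(x_2^2-x_1x_3)y_iy_j.\]
So the fiber over $\tau\ne0$ is $\C[x_0,\dots,x_3]$. By semicontinuity, $\dim G_m\ge\binom{m+3}3$.

Let $B=\C[x_0,\dots,x_3,y_1]$, and let $M$ be the matrix formed by the first three columns in \eqref{eq:griffin}. Let $\Lambda$ be the quotient of $B$ by the maximal minors of $M$. Let $N$ be the $B$-module with generators $z_1,z_2$ whose relations are the three minors involving the last column. Both are supported on the locus $\operatorname{rank}M\le1$ in $\Aff^5$. The part of this locus with $x_3\ne0$ has dimension three. The part with $x_3=0$ is given by $x_2=x_3=x_1y_2=0$ and has dimension two. So the locus has the expected codimension, and the Hilbert--Burch and Buchsbaum--Rim complexes are exact:
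\begin{gather*}
0\to B(-4)^2\to B(-2)\oplus B(-3)^2\to B\to\Lambda\to0,\\
0\to B(-7)\to B(-4)^2\oplus B(-5)\to B(-3)^2\to N\to0.
\end{gather*}
In particular $\Lambda$ and $N$ are Cohen--Macaulay of dimension three, and $x_3$ is a nonzerodivisor on both.

The elements $1,z_1,z_2$ generate $G$ over $B[F]$, so $G$ is a quotient of the module $(\Lambda\oplus N)[F]$. This module has Hilbert series
\[\frac{(1-t^2-2t^3+2t^4)+(2t^3-2t^4-t^5+t^7)}{(1-t)^4(1-t^2)(1-t^5)}=\frac1{(1-t)^4}.\]
Comparing with the lower bound gives $G\cong(\Lambda\oplus N)[F]$. The Hilbert function is thus independent of $\tau$, the family is flat, and $G$ is a limit.

Finally, $G$ embeds in $G[x_3^{-1}]$. This ring has dimension four and is generated by $x_0,x_2,x_3^{\pm1},z_2$, so it is a localization of a polynomial ring. Hence $G$ is a domain.
\end{proof}

\subsection{A curve of log canonical singularities}

\begin{proposition}\label{prop:curve}
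Let $X=(z^2=xy^4+Fs^4)\subset\PP(1,10,36,77,150)_{s,x,y,z,F}$, and let $D\in|\calO_X(150)|$ be general. Then $X$ is normal, its non-klt locus is the curve $s=y=z=0$, and $(X,D)$ is a smoothable $(\PP^3,5,4)$ H-stable pair.
\end{proposition}

\begin{proof}
Let $W$ be the graded coordinate ring, and put $R=\bigoplus_mW_{30m}$. We verify the hypotheses of Lemma \ref{lem:pairs} for $R$.

\emph{Singularities.} The singular locus of $\Spec W$ is the plane $s=y=z=0$, so $W$ is a normal domain. The action of $\Gm$ is free where $s\ne0$. It is also free at the general point of the irreducible divisor $s=0$, because $\gcd(10,77)=1$. So $W$ and $R$ are well formed.

The variety $\Spec W$ is a crepant double cover of $(\Aff^4,\frac12\divi(xy^4+Fs^4))$. Blow up $s=y=0$. The strict transform of the branch divisor is smooth and transverse to the exceptional divisor, whose discrepancy is $1-\frac42=-1$. Hence $X$ is lc, with the stated non-klt locus.

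The common zeros of $s^{150},x^{15},F\in R_5$ form the $y$-axis. Where $y\ne0$ we can eliminate $x$, so $\Spec W$ and the divisor $F=0$ are smooth there. Thus any $\lambda$ with $\frac45<\lambda<1$ works in Lemma \ref{lem:pairs}.

\emph{Smoothing.} The ring $W$ has a basis of monomials of degree at most one in $z$. If such a monomial has degree divisible by $6$ and contains $z$, then by parity it contains $s$. It follows that the sixth Veronese subring $W^{(6)}$ is generated by
\[A=s^6,\quad C=s^2x,\quad B=x^3,\quad y,\quad P=sz,\quad F,\]
whose degrees in $W^{(6)}$ are $1,2,5,6,13,25$. The relations are
\[AB=C^3,\qquad P^2=Cy^4+AF.\]
There are no others, because $W^{(6)}$ is free with basis $1,P$ over $\C[A,B,C,y,F]/(AB-C^3)$. The ring $R$ is the fifth Veronese subring of $W^{(6)}$.

Replace the first relation by $AB=C^3-\tau y$. This is a family of complete intersections, hence flat. For $\tau\ne0$ we eliminate $y$, and then $Cy^4\equiv\tau^{-4}C^{13}\pmod A$. After absorbing the multiple of $A$ into $F$ and rescaling, the fiber becomes
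\[W_1=\C[A,C,B,P,F]/(P^2-C^{13}-AF).\]
By Lemma \ref{lem:closed}, it is enough to show that $W_1^{(5)}$ is a limit. This ring has dimension four and is generated by $F$ and
\[x_0=B,\quad x_1=AC^2,\quad x_2=A^3C,\quad x_3=A^5,\quad y_1=C^5,\quad z_1=PC,\quad z_2=PA^2.\]
Put $y_2=x_1^2$ and $(e_1,e_2)=(C,A^2)$. Then $x_{i+j-1}=Ae_ie_j$, $y_i=C^4e_i$ and $z_i=Pe_i$. So the rank condition in \eqref{eq:griffin} holds. Multiplying $P^2=AF+C^{13}$ by $e_ie_j$ gives the other equations, with $\mu=y_1$. Proposition \ref{prop:griffin} now applies.
\end{proof}

\subsection{An isolated log canonical center}
Consider the ring
\[W=\C[s,t,x,y,z,F]/(z^2-Fs^4-y^4t^{10}-x^5y^3s),\]
with the following bidegrees $(a,b)$. We call $2b-3a$ the \emph{weight}.
\[
\begin{array}{c|rrrrrr}
&s&t&x&y&z&F\\\hline
a&1&0&3&16&32&60\\
b&0&1&6&20&45&90\\
2b-3a&-3&2&3&-8&-6&0
\end{array}
\]
The equation has bidegree $(64,90)$. Put
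\[R=\bigoplus_{m\ge0}W_{(12m,18m)},\qquad X=\Proj R.\]
Let $o\in X$ be the point at which all monomials in $R$ other than the powers of $F$ vanish.

\begin{lemma}\label{lem:pointsing}
The ring $R$ is a well formed normal domain of dimension four. The threefold $X$ is lc, and its non-klt locus is $\{o\}$. Every point of $X$ has a neighborhood on which $(X,\frac56\divi f)$ is lc for some $f\in R_5$.
\end{lemma}

\begin{proof}
\emph{Away from $o$.} The variety $X$ is a GIT quotient of $\Spec W$ by $\Gm^2$. The signs of the weights show that the stable locus is
\[\Omega=\{(t,x)\ne0\text{ and }(s,y,z)\ne0\}\subset\Spec W,\]
and that $X\setminus\{o\}=\Omega/\Gm^2$. At a singular point of $\Spec W$ we have $z=s=xy=ty=0$, so $\Omega$ is smooth. Its complement has codimension two. Hence $W$ and $R$ are normal domains, and $\dim R=4$.

The torus acts freely where $st\ne0$. At the general point of each component of $s=0$, the coordinates $t,x,y$ are nonzero. At the general point of $t=0$, the coordinates $s,x,y,z$ are nonzero. In both cases their bidegrees generate $\Z^2$. So the action is free in codimension one, $R$ is well formed, and $X\setminus\{o\}$ is klt.

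Let $D_0=\divi F$, where $F\in R_5$. Its preimage in $\Omega$ is $z^2=y^3(yt^{10}+x^5s)$, which is singular only where $y=z=0$. At such a point $s\ne0$, so $s,t,x,y,z$ are local coordinates on $\Omega$. If $x\ne0$, the singularity is a cusp times a smooth germ and has log canonical threshold $\frac56$. If $x=0$, then $t\ne0$, and $s^{60}t^{90}\in R_5$ does not vanish at the point. Since $o\notin D_0$, it remains to show that $X$ is lc but not klt at $o$.

\emph{At $o$.} The residue form $\eta$ generating $\omega_W$ has bidegree $(48,72)$, so $\eta^{\otimes5}/F^4$ is invariant. Contracting with the two vector fields of the torus, we obtain a rational $5$-canonical form $\theta$ on $X$ with divisor $-4D_0$. In particular $K_X$ is $\Q$-Cartier. Consider the invariant monomials
\[u_1=\frac{Fs^4}{z^2},\qquad u_2=\frac{y^4t^{10}}{z^2},\qquad u_3=\frac{x^5y^3s}{z^2},\qquad u_4=\frac{s^{60}t^{90}}F.\]
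They are multiplicatively independent, and the equation of $X$ in the torus $\Gm^6/\Gm^2$ is $u_1+u_2+u_3=1$. So $(u_1,u_2;u_4)$ defines a dominant, generically finite map $X\dashrightarrow\PP^2\times\PP^1$.

Up to sign, $\eta$ is $stxyF/z$ times the residue of the invariant volume form of $\Gm^6$ divided by $1-u_1-u_2-u_3$. Since $(stxy/z)^{10}F^2=u_1^2u_2u_3^2$, we find, up to a constant,
\[\theta^{\otimes2}=u_1^2u_2u_3^2\left(\frac{du_1\wedge du_2}{u_1u_2u_3}\wedge\frac{du_4}{u_4}\right)^{\otimes10}.\]
On $\PP^2\times\PP^1$ the right side has divisor $-10\Gamma$, where
\[\Gamma=\bigl(\tfrac45L_1+\tfrac9{10}L_2+\tfrac45L_3+\tfrac12L_\infty\bigr)\times\PP^1+\PP^2\times\{0,\infty\}.\]
Here $L_i$ is the line $u_i=0$ and $L_\infty$ is the line at infinity. This boundary has simple normal crossings, so it is lc. The log discrepancy of a divisorial valuation with respect to $(X,\frac45D_0)$ equals that of its restriction with respect to $(\PP^2\times\PP^1,\Gamma)$ \cite[proof of Proposition 5.20]{KM98}. Hence $(X,\frac45D_0)$ is lc.

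Now give $s,t,x,y,z,F$ the degrees $10,2,3,5,20,0$. The equation is homogeneous for this third grading. It makes $X\setminus D_0$ the spectrum of a positively graded ring, with vertex $o$. The associated divisorial valuation $v$ is centered at $o$. The functions $u_1,u_2$ have degree zero and $u_4$ has positive degree, so $v$ restricts to a multiple of the order of vanishing along $\PP^2\times\{0\}$. Thus $v$ has log discrepancy zero, and $X$ is not klt at $o$.
\end{proof}

\begin{lemma}\label{lem:pointsmooth}
The ring $R$ is a limit.
\end{lemma}

\begin{proof}
We deform twice. Each time we use a flat family of bigraded complete intersections and take its weight zero part, in which bidegree $(12m,18m)$ has degree $m$.

\emph{Step 1.} Let $W'\subset W$ be the subring where $4a+b\equiv0\pmod6$. Its weight zero part is $R$. The residues of $4a+b$ on $s,t,x,y,z,F$ are $4,1,0,0,5,0$. So, exactly as for $W^{(6)}$ in Proposition \ref{prop:curve}, the ring $W'$ is generated by $x,y,F$ and
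\[A=t^6,\qquad B=s^3,\qquad C=st^2,\qquad P=tz,\]
with the relations
\[AB=C^3,\qquad P^2=FBC+y^4A^2+x^5y^3C.\]
Both $AB$ and $x$ have bidegree $(3,6)$, so we can deform the first relation to $AB=C^3-\tau x$. For $\tau\ne0$ we eliminate $x$, and then $x^5C\equiv\tau^{-5}C^{16}\pmod{BC}$. After absorbing the multiple of $BC$ into $F$ and rescaling, the fiber becomes
\[W_1=\C[A,B,C,y,P,F]/(P^2-FBC-y^4A^2-y^3C^{16}).\]
By Lemma \ref{lem:closed}, it suffices to show that the weight zero part $R'$ of $W_1$ is a limit.

\emph{Step 2.} The weights of $A,B,C,y,P$ are $12,-9,1,-8,-4$. Put
\[Q=BC,\qquad U=C^4,\qquad x_0=A^3B^4.\]
If $A^\alpha B^\beta C^\gamma y^jP^l$ has weight zero, then $12\alpha+\gamma=9\beta+8j+4l$. So $\beta=\gamma+4k$ for an integer $k$, and $\alpha\ge3k$. The monomial $A^\alpha B^\beta C^\gamma$ equals $A^\alpha Q^\beta U^{-k}$ if $k\le0$, and $A^{\alpha-3k}Q^\gamma x_0^k$ if $k\geq0$. Hence $R'$ is also the weight zero part of the subring of $W_1$ generated by $A,U,Q,y,P,x_0,F$. This subring is free with basis $1,P$ over the ring generated by the other six elements, and its relations are
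\[Ux_0=A^3Q^4,\qquad P^2=FQ+y^4A^2+y^3U^4.\]
Both $Ux_0$ and $Ay$ have bidegree $(16,26)$, so we can deform the first relation to $Ux_0=A^3Q^4+\tau Ay$. Rescaling $Q,x_0,F$ identifies all the fibers over $\tau\ne0$ with the ring $W_2$ defined by
\begin{equation}\label{eq:W2}
Ay=Ux_0-A^3Q^4,\qquad P^2=FQ+y^4A^2+y^3U^4.
\end{equation}
By Lemma \ref{lem:closed} again, it suffices to show that the weight zero part $R''$ of $W_2$ is a limit. It has the same Hilbert function as $R$, so it has dimension four.

\emph{Step 3.} Put $(e_1,e_2)=(U,AQ)$, and define elements of $R''$ of degrees $1$, $2$ and $3$ by
\[x_{i+j-1}=Qe_ie_j,\qquad y_i=Uye_i,\qquad z_i=Pe_i\qquad(i,j\in\{1,2\}).\]
They satisfy the rank condition in \eqref{eq:griffin}, and the first relation in \eqref{eq:W2} gives
\[y_2=UQ(Ux_0-A^3Q^4)=x_0x_1-x_2x_3.\]
This quadratic form does not lie in $(x_2,x_3)$.

We claim that $x_0,\dots,x_3,y_1,z_1,z_2,F$ generate $R''$. The weights of $A,U,Q,y,P$ are four times $3,1,-2,-2,-1$. Use \eqref{eq:W2} to remove first the multiples of $P^2$ and then the multiples of $Ay$. This shows that $R''$ is spanned over $\C[x_0,F]$ by the monomials
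\[A^\alpha U^\beta Q^\gamma y^jP^l\quad\text{with}\quad l\le1,\quad\alpha j=0,\quad3\alpha+\beta=2(\gamma+j)+l.\]
If $\alpha=0$, this monomial is $x_1^\gamma y_1^jz_1^l$. If $j=0$, it is $e_1^\beta e_2^\alpha Q^{\gamma-\alpha}P^l$ with $\alpha+\beta=2(\gamma-\alpha)+l$. It is then a product of $\gamma-\alpha\ge0$ factors from $x_1,x_2,x_3$ and $l$ factors from $z_1,z_2$. This proves the claim. The same reduction shows that a weight zero polynomial in $A,U,Q,y,x_0$ is a polynomial in $x_0,\dots,x_3,y_1$.

Finally, substituting the first relation of \eqref{eq:W2} into the second gives
\[P^2=QF'+(y_1+x_0^2)(Uy)^2,\qquad\text{where}\quad F'=F+y^2A^3Q^3(A^3Q^4-2Ux_0).\]
By the previous paragraph we may replace the generator $F$ by $F'$. Multiplying by $e_ie_j$ gives the remaining equations in \eqref{eq:griffin}, with $\mu=y_1+x_0^2$. So $R''$ is a limit by Proposition \ref{prop:griffin}.
\end{proof}

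\begin{proposition}\label{prop:point}
If $5\mid d$ and $f\in R_d$ is general, then $(X,\divi f)$ is a smoothable $(\PP^3,d,4)$ H-stable pair. The threefold $X$ is normal, $o$ is its only non-klt point, and $K_X$ has index $5$ at $o$.
\end{proposition}

\begin{proof}
Write $d=5k$. By Lemmas \ref{lem:pointsing} and \ref{lem:pointsmooth}, we can apply Lemma \ref{lem:pairs} with $\lambda=\frac5{6k}>\frac4d$, using $k$th powers of elements of $R_5$. The index is given by Theorem \ref{thm:structure}(d) with $d=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Case (a) is given by $\PP^3$ and case (b) by Example \ref{ex:double}. Normal examples in case (c) are given by Proposition \ref{prop:cone} for $d\ge7$ and by Proposition \ref{prop:curve} for $d=5$. For odd $d\ge7$, condition \eqref{star} holds for $(p,q)=(d,4)$ with $a=1$. The pair of coregularity one constructed in Section \ref{sec:limits} then has three components, meeting along its minimal stratum $\PP(1,3)$. Case (d) is Proposition \ref{prop:point}.
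\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dlt}]
If $n=2$ and $3\nmid d$, then $X$ is semi log terminal by \cite[Theorem 7.1]{Hac04}. Adding $\frac3dD$ creates no new lc places, so the normalization of the pair is dlt. In every other case, Proposition \ref{prop:cone} or Proposition \ref{prop:curve} gives a smoothable pair with $X$ normal and not klt. Since $K_X$ is $\Q$-Cartier, such a pair is not dlt.
\end{proof}

\begin{thebibliography}{FFMP22}

\bibitem[ABB+23]{ABB23} K. Ascher, D. Bejleri, H. Blum, K. DeVleming, G. Inchiostro, Y. Liu and X. Wang, \emph{Moduli of boundary polarized Calabi--Yau pairs}, arXiv:2307.06522.

\bibitem[Amb03]{Amb03} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem[Bir23]{Bir23} C. Birkar, \emph{Geometry of polarised varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{137} (2023).

\bibitem[CL26]{CL26} J. A. Chen and Y. Lee, \emph{Weighted projective spaces admitting $\Q$-Gorenstein smoothings to $\PP^3$}, arXiv:2609.37242.

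\bibitem[CLS26]{CLS26} J. Chen, Y. Lee and P.-S. Soo, \emph{Deformation of pairs of $\PP^3$ and hypersurfaces}, arXiv:2604.26691.

\bibitem[DeV22]{DeV22} K. DeVleming, \emph{Moduli of surfaces in $\PP^3$}, Compos. Math. \textbf{158} (2022); arXiv:1903.09230.

\bibitem[DLT26]{DLT26} K. DeVleming, J. Li and S. Torres, \emph{Weighted projective degenerations of $\PP^n$}, arXiv:2606.21660.

\bibitem[FFMP22]{FFMP22} F. Figueroa, S. Filipazzi, J. Moraga and J. Peng, \emph{Complements and coregularity of Fano varieties}, arXiv:2211.09187.

\bibitem[FMM22]{FMM22} S. Filipazzi, M. Mauri and J. Moraga, \emph{Index of coregularity zero log Calabi--Yau pairs}, arXiv:2209.02925.

\bibitem[Fuj01]{Fuj01} O. Fujino, \emph{The indices of log canonical singularities}, Amer. J. Math. \textbf{123} (2001).

\bibitem[Fuj11]{Fuj11} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

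\bibitem[Fuj14]{Fuj14} O. Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. \textbf{1} (2014); arXiv:1202.5365.

\bibitem[Gri85]{Gri85} E. Griffin, \emph{Families of quintic surfaces and curves}, Compositio Math. \textbf{55} (1985).

\bibitem[Hac04]{Hac04} P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. \textbf{124} (2004), 213--257.

\bibitem[HP24]{HP24} A. H\"oring and T. Peternell, \emph{Klt degenerations of projective spaces}, arXiv:2403.05250.

\bibitem[HS04]{HS04} M. Haiman and B. Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[K+92]{K92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

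\bibitem[Kol11]{Kol11} J. Koll\'ar, \emph{Sources of log canonical centers}, arXiv:1107.2863.

\bibitem[KSB88]{KSB88} J. Koll\'ar and N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988).

\bibitem[Mor22]{Mor22} J. Moraga, \emph{Coregularity of Fano varieties}, arXiv:2206.10834.

\bibitem[Rei]{Reid} M. Reid, \emph{Fun in codimension 4}, preprint, \url{https://mreid.warwick.ac.uk/3folds/Fun.pdf}.

\end{thebibliography}

\end{document}
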